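# Sharp Stability Length of Multicolor Solitons in Quasiperiodic Quasi-Phase-Matched Gratings

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how far (1+1)-dimensional three-color solitons remain stable in a quasiperiodically poled quadratic waveguide, keeping the discontinuous grating itself in the equations. Let $\varepsilon$ be the ratio of the mean block length to the diffraction length. We prove that, for small $\varepsilon$, a beam whose energy exceeds the soliton energy by at most $\delta^2$ stays close to the soliton family over a distance $c\,\delta^{-2}\varepsilon^{-1/2}$. For almost every quasiperiodic grating, an exactly launched soliton persists over the distance $\varepsilon^{-\gamma}$ for every $\gamma<3/4$. We also exclude wave collapse. Finally, we construct a parametric instability which shows that the law $\delta^{-2}\varepsilon^{-1/2}$ is optimal in both parameters. The averaged equations miss this instability, with or without their induced Kerr terms.

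## I. INTRODUCTION

In a medium with a $\chi^{(2)}$ response, a beam and its harmonics can trap one another and travel as a quadratic soliton [1]. The phase matching this requires is usually supplied by reversing the sign of the nonlinearity along the sample, a technique known as quasi-phase-matching (QPM). A quasiperiodic sequence of reversals can match second-harmonic and sum-frequency generation at once, and so couples three colors [2,3].

Solitons in such gratings are normally described by averaged equations. Clausen, Bang and Kivshar derived these, with induced Kerr terms, for periodic gratings [4], and solitons in a Fibonacci grating were studied in Ref. [5]. A variational treatment of the periodic case is given in Ref. [6]. Qi [7] obtained the averaged three-color equations for a general two-block quasiperiodic grating. That work argued for the stability of their solitons by Lyapunov, virial and multiscale methods, and simulated the actual grating over about twenty diffraction lengths. For quadratic systems with constant coefficients, rigorous stability follows from the method of Cazenave and Lions [8]; see Noguera and Pastor [9].

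These results do not say how long a soliton lasts in the actual grating, where energy is not conserved. Averaging theorems for oscillating nonlinearities [10] control nondecaying solutions on bounded intervals. Modulation is also known to cause slow radiative decay in related periodic models [11,12]. We know of no earlier proof that QPM solitons are stable over a distance growing as a power of $1/\varepsilon$.

In this paper we prove such a result and show that it is sharp. We use an almost conserved energy as a Lyapunov function, as Colliander *et al.* did for rough perturbations of the cubic equation [13]. Its drift is controlled by an interaction Morawetz identity of the kind developed by Planchon and Vega [14] and by Ifrim and Tataru [15]. We also use Strichartz estimates on long intervals, an idea due to Dodson [16]. Our Morawetz weight is a nonlinear function of the cumulative power, chosen to separate the soliton core from the weak radiation.

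Section II presents the model and the one property of the grating needed for stability. Section III constructs the solitons and describes beams of nearly minimal energy. Section IV contains the main results, Theorems 2 and 3. Section V discusses their scope.

## II. MATHEMATICAL MODEL

The envelopes $U=(u_1,u_2,u_3)$ of the fundamental, second and third harmonics obey

$$i\partial_z u_j+D_j\partial_x^2u_j-\beta_ju_j+\mathcal N_j=0,\qquad j=1,2,3, \tag{1}$$

$$\mathcal N_1=a\bar u_1u_2+b\bar u_2u_3,\qquad \mathcal N_2=\tfrac12\bar a u_1^2+b\bar u_1u_3,\qquad \mathcal N_3=\bar b u_1u_2. \tag{2}$$

Here $x\in\mathbb R$, and $z$ is measured in diffraction lengths. We have $\beta_1=0$, while $\beta_2,\beta_3$ are the residual mismatches. The coefficients are evaluated at $t=z/\varepsilon$:

$$a(t)=d(t)e^{-iG_1t},\qquad b(t)=\sqrt\chi\,d(t)e^{-iG_2t}. \tag{3}$$

The function $d=\pm1$ is the grating, and $G_1,G_2\ne0$ are the reciprocal vectors that match the two processes. These are Eqs. (14)–(16) of Ref. [7], with the third harmonic divided by $\sqrt\chi$. There $D_j\approx1/(2j)$ and $\chi\approx3$. We allow any $D_j>0$.

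We assume that $a,b$ are bounded and that, for some nonzero $a_0,b_0$ and some $0<\theta<1/2$,

$$\left|\int_t^{t+L}(a-a_0)\,dt'\right|+\left|\int_t^{t+L}(b-b_0)\,dt'\right|\le C_0L^\theta\qquad(t\in\mathbb R,\ L>0). \tag{4}$$

Constant phase shifts of $u_2,u_3$ let us take $a_0,b_0>0$.

Let us verify (4) for the two-block grating of Ref. [7]. In units of the mean block length, and after a shift of origin, its blocks begin at

$$t_n=n-h\{n\omega+\phi\}.$$

Here $h>0$, $\omega$ is irrational, and braces denote the fractional part. The grating equals $1$ on the disjoint intervals $[t_n,t_n+S)$ and $-1$ elsewhere. For a reciprocal vector $G=2\pi(m+q\omega)\neq0$, with $m,q$ integers,

$$e^{-iGt_n}=e^{2\pi iq\phi}\,e^{i(Gh-2\pi q)\{n\omega+\phi\}}.$$

This is a function of bounded variation of $\{n\omega+\phi\}$.

Suppose that $\operatorname{dist}(n\omega,\mathbb Z)\ge cn^{-\tau}$ for all $n\geq1$, with $1\le\tau<2$. Any $L$ consecutive points $\{n\omega+\phi\}$ then have discrepancy $O(L^{\theta-1})$ for every $\theta>1-1/\tau$ [17, Chap. 2, Theorem 3.2]. Koksma's inequality bounds the error of an average by the variation times the discrepancy [17, Chap. 2, Theorem 5.1]. Hence, uniformly in $t$,

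$$\int_t^{t+L}d\,e^{-iGt'}dt'=d_GL+O(L^\theta),\qquad d_G=2e^{2\pi iq\phi}\int_0^Se^{-iGs}ds\int_0^1e^{i(Gh-2\pi q)s}ds. \tag{5}$$

This proves (4) whenever $d_{G_1}d_{G_2}\ne0$. For almost every $\omega$, and for all quadratic irrationals including the Fibonacci case, $\theta$ can be taken arbitrarily small.

The coefficient $d_G$ can vanish only if $GS$ or $Gh$ lies in $2\pi\mathbb Z$. The reciprocal vectors are dense, so some $G<G_2$ has $d_G\neq0$. With $\Omega=G_2-G$, these gratings therefore also satisfy

$$\gamma_0:=\lim_{L\to\infty}\frac1L\int_0^Lb(t)e^{i\Omega t}dt\ne0\quad\text{for some }\Omega>0. \tag{6}$$

Property (6) is used only in Sec. IV C.

Since $\sum_jj\operatorname{Im}(\bar u_j\mathcal N_j)=0$, Eq. (1) has the local Manley–Rowe law

$$\partial_z\rho+\partial_xJ=0,\qquad\rho=\sum_jj|u_j|^2,\qquad J=\sum_j2jD_j\operatorname{Im}(\bar u_j\partial_xu_j). \tag{7}$$

Thus the power $P=\int\rho\,dx$ is conserved.

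Replacing $a,b$ by $a_0,b_0$ gives the averaged nonlinearity $\mathcal N^0$ and the energy

$$H=\sum_j\int\left(D_j|\partial_xu_j|^2+\beta_j|u_j|^2\right)dx-V,\qquad V=\operatorname{Re}\int\left(a_0\bar u_1^2u_2+2b_0\bar u_1\bar u_2u_3\right)dx. \tag{8}$$

Equation (1) does not conserve $H$.

Below, $\|\cdot\|$ is the $L^2(\mathbb R)$ norm. The positive constants $c,C$ may depend on the model and on the reference power $p$, but not on $\varepsilon$, $\delta$, distances or frequencies. We use the standard Strichartz inequality [18], whose constant does not depend on the interval $I\ni z_0$:

$$\|u\|_{L^4(I;L^\infty)}\le C\|u(z_0)\|+C\|(i\partial_z+D_j\partial_x^2-\beta_j)u\|_{L^1(I;L^2)}. \tag{9}$$

## III. MULTICOLOR SOLITONS

Define

$$E(p)=\inf\{H(U):U\in H^1,\ P(U)=p\},\qquad\Lambda(U)=H(U)-E(P(U))\ge0. \tag{10}$$

Let $\mathcal G_p$ be the set of minimizers at power $p$. We call $\Lambda$ the excess energy. The first result follows the classical method of Refs. [8,9]. We give the proof because we need arbitrary mismatches.

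**Theorem 1.** *There is a finite $p_c\ge0$, equal to zero if $\beta_2,\beta_3\ge0$, such that the following holds for $p>p_c$. The set $\mathcal G_p$ is nonempty and compact in $H^1$ up to translations. Each $Q\in\mathcal G_p$ has three nonzero components and gives a soliton $u_j=Q_j(x)e^{ij\kappa z}$ of the averaged equations. If $P(U_n)\to p$ and $\Lambda(U_n)\to0$, then $\operatorname{dist}_{H^1}(U_n,\mathcal G_p)\to0$.*

*Proof.* The inequality $|V|\le C\|U\|^{5/2}\|U_x\|^{1/2}$ shows that $E$ is finite and that bounds on $P$ and $H$ bound the $H^1$ norm. Rescaling the amplitude of near-minimizers shows that $E$ is locally Lipschitz on $(0,\infty)$.

Put $\kappa_0=\max_j(-\beta_j/j)$ and $e(p)=E(p)+\kappa_0p$. Then $H+\kappa_0P=H_2-V$, where $H_2$ is a nonnegative quadratic form. For $\lambda\geq1$ we have $\lambda^2H_2-\lambda^3V\le\lambda^3(H_2-V)$. Consequently

$$e(sp)\ge s^{3/2}e(p),\qquad0\le s\le1. \tag{11}$$

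Large multiples of a field with $V>0$ have $H_2-V<0$. By (11), $e(p)<0$ for all $p$ above a finite threshold $p_c$.

If $\beta_2,\beta_3\ge0$, then $\kappa_0=0$. Take $u_1=\lambda^{1/2}f(\lambda x)$ with $f$ real, $u_2=su_1^2$ and $u_3=0$. Then

$$P=\|f\|^2+O(\lambda),\qquad H=\lambda(\beta_2s^2-a_0s)\int f^4dx+O(\lambda^2).$$

For small $s>0$ and then small $\lambda$, the energy is negative. Since $\|f\|$ is arbitrary, $p_c=0$.

Now let $P(U_n)\to p>p_c$ and $\Lambda(U_n)\to0$. After rescaling we may assume $P(U_n)=p$. Since $V(U_n)\ge c$ for large $n$, a translation gives $|U_n(0)|\ge c$. A subsequence then converges weakly in $H^1$, and locally uniformly, to some $Q\ne0$.

Each of $P$, $H_2$ and $V$ splits, up to $o(1)$, into its values at $Q$ and at $U_n-Q$. With $s=P(Q)/p$, inequality (11) gives

$$e(p)\ge\left[s^{3/2}+(1-s)^{3/2}\right]e(p).$$

As $e(p)<0$, this forces $s=1$. Hence $U_n\to Q$ in $L^2$ and $V(U_n)\to V(Q)$. By lower semicontinuity $Q\in\mathcal G_p$, and the gradient norms converge. So $U_n\to Q$ in $H^1$.

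A minimizer solves $\mathcal LQ=\mathcal N^0(Q)$, where $\mathcal L=\operatorname{diag}(-D_j\partial_x^2+\beta_j+j\kappa)$. Pairing with $Q$ yields

$$(\kappa-\kappa_0)P=\tfrac32V-H_2\ge-\tfrac32(H_2-V)>0. \tag{12}$$

Finally, $V(Q)>0$ implies $Q_1Q_2\not\equiv0$. The third equation then gives $Q_3\not\equiv0$. ∎

Fix $p>p_c$ from now on. The next lemma says that a beam of small excess energy consists of a localized core and weak radiation. It requires neither uniqueness nor nondegeneracy of the soliton.

**Lemma.** *There are $\delta_0,\nu,C_1>0$ with the following property. Let $0<\delta\le\delta_0$, $|P(U)-p|\le\delta_0$ and $\Lambda(U)\le2\delta^2$. Define*

$$\mu(x)=\int_{-\infty}^x\rho\,dx',\qquad g(s)=\delta^2+\left[\min(s,P-s)-C_1\delta^2\right]_+^{1/2},\qquad w=g(\mu). \tag{13}$$

*Then $\|U\|_{H^1}\le C$ and*

$$\|1_{|\xi|\ge K}\,\xi\hat U\|\le C\sigma_K,\qquad\sigma_K:=\delta+K^{-1}\quad(K>0), \tag{14}$$

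$$w\le\delta^2+C\,\rho*e^{-\nu|x|}\le C, \tag{15}$$

$$\int\frac{\rho+|U_x|^2}{w}\,dx\le C. \tag{16}$$

*Proof.* The $H^1$ bound was noted above. Choose $\kappa$ so that $r=\mathcal LU-\mathcal N^0(U)$ satisfies $\operatorname{Re}\langle r,U\rangle=0$. Then (12) holds for $U$. For small $\delta_0$ it gives $c\le\kappa-\kappa_0\le C$, so $\mathcal L$ is uniformly coercive on $H^1$.

For $\|\Psi\|_{H^1}\le1$, let $\Phi(s)$ be the energy of $U+s\Psi$ after its amplitude is rescaled to power $P(U)$. For small $s$,

$$|\Phi''(s)|\le C,\qquad\Phi(s)\ge\Phi(0)-2\delta^2,\qquad\Phi'(0)=2\operatorname{Re}\langle r,\Psi\rangle.$$

Taking $s=\pm\delta$ gives $\|r\|_{H^{-1}}\le C\delta$.

Write $U=q+\mathcal L^{-1}r$, with $q=\mathcal L^{-1}\mathcal N^0(U)$. The second term is $O(\delta)$ in $H^1$, and $q$ is bounded in $H^2$. This proves (14).

We also have $|q''|\le C(|q|+|U|)$ pointwise. The half-line inequality $\|q'\|^2\le2\|q\|\|q''\|$ therefore gives, on every half-line $\mathcal J$,

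$$\int_{\mathcal J}|U_x|^2dx\le C\int_{\mathcal J}\rho\,dx+C\delta^2. \tag{17}$$

Given $\alpha>0$, Theorem 1 provides $R$ and $\delta_0$ such that every admissible $U$ has a center $y$ with

$$|U|\le\alpha\ \text{ for }|x-y|\ge R,\qquad\int_{|x-y|\le R}\rho\,dx\ge p/2.$$

For $x_0\ge y+R+1$, set $\zeta=\zeta_0\min(1,e^{\nu(x-x_0)})$. Here the cutoff $\zeta_0$ rises linearly from $0$ to $1$ on $[y+R,y+R+1]$. Pairing $r$ with $\zeta^2U$ gives

$$c\|\zeta U\|_{H^1}^2\le C\|\zeta'U\|^2+C\alpha\|\zeta U\|^2+C\delta\|\zeta U\|_{H^1},$$

with constants independent of $\alpha$ and of $\nu\le1$. Moreover $|\zeta'|\le\nu\zeta+e^{\nu(R+1)}e^{-\nu(x_0-y)}$. Fixing $\alpha$ and $\nu$ small, we obtain $\|\zeta U\|\le C(\delta+e^{-\nu(x_0-y)})$.

The left side of the core is treated in the same way. Thus, for all $x$ and a suitable $C_1$,

$$\min(\mu,P-\mu)\le C_1\delta^2+C_1e^{-2\nu|x-y|}.$$

Since $\rho*e^{-\nu|x|}\ge ce^{-\nu|x-y|}$, this proves (15).

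Next, $\int\rho/w\,dx=\int_0^Pds/g(s)\le C$. Each nonempty set $\{1/w>s\}$ is a union of two disjoint half-lines or the whole line, and the set is empty for $s\ge\delta^{-2}$. Applying (17) to these sets and integrating over $0<s<\delta^{-2}$ gives

$$\int\frac{|U_x|^2}{w}dx\le C\int\frac\rho w\,dx+C.$$

This proves (16). ∎

## IV. STABILITY LENGTH AND WAVE COLLAPSE IN THE ACTUAL GRATING

### A. Long-distance stability of the solitons

Solutions of Eq. (1) with $H^1$ data exist for all $z$, as shown independently in Sec. IV B.

**Theorem 2.** *Assume (4) and let $p>p_c$. There are $c,\delta_0>0$ such that the following holds. If*

$$\varepsilon^{(1-2\theta)/8}\le\delta\le\delta_0,\qquad|P(U(0))-p|\le\delta_0,\qquad\Lambda(U(0))\le\delta^2,$$

*then the solution of Eq. (1) satisfies*

$$\Lambda(U(z))\le2\delta^2\qquad\text{for }0\le z\le c\,\delta^{-2}\varepsilon^{-1/2}. \tag{18}$$

By Theorem 1, the $H^1$ distance from $U(z)$ to $\mathcal G_p$ is then uniformly small on this interval when $\delta$ and $|P-p|$ are small. No further smoothness or localization of the input is needed. For $U(0)\in\mathcal G_p$, the smallest admissible $\delta$ gives

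$$\sup_{0\le z\le c\,\varepsilon^{-3/4+\theta/2}}\operatorname{dist}_{H^1}(U(z),\mathcal G_p)\to0\qquad(\varepsilon\to0). \tag{19}$$

*Proof.* Let $T\ge1$. Let $I$ be any interval of length at most $T$ on which $\Lambda\le2\delta^2$. We shall show that the change of $H$ across $I$ obeys

$$|\Delta H|\le C\left[\delta^3(\varepsilon^{1/2}T)^{1/2}+\delta^4\varepsilon^{1/2}T+\varepsilon^{1-\theta}T\right]. \tag{20}$$

For $T=c\delta^{-2}\varepsilon^{-1/2}$ and $\delta^4\ge\varepsilon^{1/2-\theta}$, the right side is at most $C(\sqrt c+2c)\delta^2$. This is below $\delta^2/2$ for small $c$, and decreasing $\delta_0$ ensures $T\ge1$. Since $P$ is conserved, (18) then follows by continuity. It remains to prove (20).

*Step 1: Notation and product estimates.* Let $\varphi$ be real, smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For dyadic $K$, put

$$U_{\le K}=\varphi(-i\partial_x/K)U,\qquad U_K=U_{\le K}-U_{\le K/2}.$$

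By (14), $\|U_K\|\le C\sigma_K/K$. With $w(z,x)$ given by (13), define

$$\|Z\|_*^2=\sup_{s\in\mathbb R}\int_I\!\int\frac\rho w\,|Z(z,x+s)|^2\,dx\,dz.$$

Minkowski's inequality gives $\|f*Z\|_*\le\|f\|_{L^1}\|Z\|_*$ for convolution in $x$. By (16), $\|Z\|_*\le C\|Z\|_{L^2(I;L^\infty)}$. We set

$$X_K=\sup_{L\ge K}L\|U_L\|_*,\qquad Y_K=\sup_{L\ge K}L\|U_L\|_{L^2(I;L^\infty)},$$

so that $X_K\le CY_K$.

By (15), $\iint w|\tilde Z|^2\le\delta^2T\|\tilde Z\|_{L^\infty L^2}^2+C\|\tilde Z\|_*^2$. Since $|U|\le(\rho/w)^{1/2}w^{1/2}$, the Schwarz inequality gives

$$\int_I\!\int|U||Z||\tilde Z|\,dx\,dz\le C\|Z\|_*\left(\|\tilde Z\|_*+\delta\sqrt T\,\|\tilde Z\|_{L^\infty L^2}\right). \tag{21}$$

The same bound holds if the three factors are translated independently in $x$.

Write $\mathcal N(U)=B(U,U)$, with $B$ symmetric and real-bilinear. The field $\mathcal N(U_{\le K/16})$ has no frequencies above $K/4$. Hence the dyadic piece $[\mathcal N]_K$ equals that of $B(U-U_{\le K/16},U+U_{\le K/16})$, and

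$$|[\mathcal N]_K(x)|\le\sum_{L\ge K/8}\int|U_L(x+s)|\,|U(x+s')|\,d\pi_K(s,s'). \tag{22}$$

Here $\pi_K$ is a positive measure of mass at most $C$, independent of $z$. In particular $\|[\mathcal N]_K\|\le C\sigma_K/K$. Applying (9) on unit intervals gives the preliminary bound

$$Y_K\le C\sigma_K\sqrt T. \tag{23}$$

*Step 2: Fast waves cross the beam quickly.* Use a fixed smooth partition in $\xi/K$ to split each component of $U_K$ into boundedly many pieces $Z$. Each piece has spectrum in $|\xi/K-k|\le\lambda$ for some $k$ with $1/2\le|k|\le2$. For a sufficiently small absolute constant $\lambda$,

$$Z_x=ikKZ+f*Z,\qquad\|f\|_{L^1}\le K/4. \tag{24}$$

Indeed, we may take for $f$ the kernel of the multiplier $i(\xi-kK)\varphi((\xi-kK)/(\lambda K))$. Its $L^1$ norm is a constant times $\lambda K$.

The piece $Z$ solves $(i\partial_z+D_j\partial_x^2-\beta_j)Z=-F$, where $F$ also obeys a bound of the form (22). Introduce the weight

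$$W(z,x)=\int_0^{\mu(z,x)}\frac{ds}{g(s)}.$$

By (7) and (16), we have $0\le W\le C$, $W_x=\rho/w$ and $W_z=-J/w$. Therefore

$$\frac d{dz}\int W|Z|^2dx=2D_j\int\frac\rho w\operatorname{Im}(\bar ZZ_x)\,dx-\int\frac Jw|Z|^2dx-2\int W\operatorname{Im}(\bar ZF)\,dx. \tag{25}$$

This identity also holds with $Z$ and $F$ translated by any fixed $s$. We integrate it over $I$ and estimate three of its terms.

- The boundary terms are at most $C\sigma_K^2/K^2$.
- Since $|J|\le C\rho^{1/2}|U_x|$, inequality (16) bounds the current term by $C\|Z\|_*\|Z\|_{L^2L^\infty}\le C\|Z\|_*Y_K/K$.
- By (21) and (22), the source term is at most $C\|Z\|_*K^{-1}(X_{K/8}+\delta\sqrt T\sigma_K)$.

In the remaining term we insert (24) and take the supremum over $s$. As $|k|-1/4\ge1/4$, we find

$$K\|Z\|_*^2\le C\sigma_K^2K^{-2}+C\|Z\|_*K^{-1}\left(Y_{K/8}+\delta\sqrt T\sigma_K\right).$$

Solve this quadratic inequality and sum over the pieces. The resulting bound for $K\|U_K\|_*$ is nonincreasing in $K$, so

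$$X_K\le C\sigma_KK^{-1/2}+CK^{-1}\left(Y_{K/8}+\delta\sqrt T\sigma_K\right). \tag{26}$$

*Step 3: Diffraction over long intervals.* Let $K\ge1$, and let $I'\subset I$ have length at most $K$. Applying (23) and (26) on $I'$, with $T$ replaced by $K$, gives $X_{K/8}\le C\sigma_KK^{-1/2}$ there. From (22) and $w\le C$,

$$\|[\mathcal N]_K\|_{L^1(I';L^2)}\le C\sqrt K\sum_{L\ge K/8}\|U_L\|_*\le C\sigma_K/K,$$

where the starred norms are taken on $I'$.

Now (9) gives $K\|U_K\|_{L^4(I';L^\infty)}\le C\sigma_K$, and hence $K^2\|U_K\|^2_{L^2(I';L^\infty)}\le C\sigma_K^2|I'|^{1/2}$. The interval $I$ consists of at most $T/K$ intervals of length $K$ and one shorter remainder. Thus (23) improves to

$$Y_K\le C\sigma_K\left(T^{1/4}+T^{1/2}K^{-1/4}\right).$$

For $K<1$ this already follows from (23). Insert it into (26) and use $T^{1/4}K^{-1}\le K^{-3/4}+T^{1/2}K^{-5/4}$. For $K\geq c$ we obtain

$$X_K\le C\sigma_K\left(K^{-1/2}+\delta\sqrt T K^{-1}+\sqrt TK^{-5/4}\right). \tag{27}$$

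*Step 4: Three-wave interactions.* Let each of $v_1,v_2,v_3$ be a component of $U$ or of $\bar U$. For fixed $m\in C_c^\infty(\mathbb R^3\setminus\{0\})$ and $K\ge1$, set

$$M_K[m]=K^2\int_{\xi_1+\xi_2+\xi_3=0}m(\xi/K)\,\hat v_1(\xi_1)\hat v_2(\xi_2)\hat v_3(\xi_3)\,d\xi_1d\xi_2.$$

On the domain of integration, at least two frequencies are comparable to $K$. By a finite partition of unity, we may replace the corresponding two factors by dyadic pieces at frequencies comparable to $K$. Fourier inversion of the remaining smooth symbol then writes each term as an integral over translates of the three factors, with weight bounded in $L^1$.

This representation has two consequences. First, for arbitrary $H^1$ factors,

$$|M_K[m]|\le C\prod_i\|v_i\|_{H^1}. \tag{28}$$

Second, (21) and (27) give

$$\int_I|M_K[m]|\,dz\le C\sigma_K^2\left(K^{-1}+\delta\sqrt{T/K}+\delta^2T/K+TK^{-3/2}\right).$$

Here we used $\delta K^{-5/4}\le\delta^2K^{-1}+K^{-3/2}$. We now apply

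$$\sigma_K^2\le2\delta^2+2K^{-2},\qquad\delta^2K^{-1}\le\delta^3K^{-1/2}+K^{-2},\qquad\delta^2K^{-3/2}\le\delta^4K^{-1}+K^{-2}.$$

Since $T\geq1$, the result is

$$\int_I|M_K[m]|\,dz\le Ce_K,\qquad e_K:=\delta^3\sqrt{T/K}+\delta^4T/K+T/K^2. \tag{29}$$

Differentiate $M_K[m]$ using Eq. (1). The diffraction terms give $K^2M_K[\tilde m]$ for another fixed symbol $\tilde m$. The other terms are bounded by (28), because $H^1$ is an algebra. Therefore

$$\int_I\left|\frac d{dz}M_K[m]\right|dz\le C(K^2e_K+T)\le CK^2e_K. \tag{30}$$

*Step 5: The energy balance.* For $H^2$ solutions,

$$\frac{dH}{dz}=2\operatorname{Re}\sum_j\int\overline{\left(-D_j\partial_x^2u_j+\beta_ju_j-\mathcal N_j^0\right)}\;i\left(\mathcal N_j-\mathcal N_j^0\right)dx.$$

After one integration by parts, this is a finite linear combination of terms $f(z/\varepsilon)\Phi(z)$. Here $f$ is $a-a_0$, $b-b_0$ or a conjugate of one of them. The factor $\Phi$ has one of two forms:

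1. the integral of a cubic or quartic monomial in $U,\bar U$;
2. $\int(\partial_xv_1)(\partial_xv_2)v_3\,dx$.

In this form the integrated identity extends to $H^1$ solutions by continuous dependence on the data.

For any $l>0$, hypothesis (4) implies

$$\left|\int_If(z/\varepsilon)\Phi\,dz\right|\le C(\varepsilon/l)^{1-\theta}\left(\|\Phi\|_{L^1(I)}+l\|\Phi'\|_{L^1(I)}+l\|\Phi\|_{L^\infty(I)}\right). \tag{31}$$

To see this, cut $I$ into pieces of length $l$ and one remainder, and integrate by parts on each. On each piece the primitive of $f(z/\varepsilon)$ is at most $C_0\varepsilon^{1-\theta}l^\theta$. The endpoint value of $|\Phi|$ is at most $l^{-1}\int|\Phi|+\int|\Phi'|$ on a full piece, and at most $\|\Phi\|_{L^\infty}$ on the remainder.

Functionals of the first form are bounded and Lipschitz in $z$, since $U$ is bounded in $H^1$ and $U_z$ in $H^{-1}$. By (31) with $l=1$, they contribute at most $C\varepsilon^{1-\theta}T$.

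A smooth dyadic partition in $(\xi_1,\xi_2,\xi_3)$ writes a functional of the second form as $\Phi_0+\sum_{K\ge1}M_K[m]$. The low-frequency part $\Phi_0$ is again bounded and Lipschitz. For $M_K[m]$ we have two estimates. One is (29). The other is (31) with $l=K^{-2}$, combined with (28)–(30). Taking the better of the two gives

$$|\Delta H|\le C\varepsilon^{1-\theta}T+C\sum_{K\ge1}\min\left\{1,(\varepsilon K^2)^{1-\theta}\right\}e_K. \tag{32}$$

Because $2-2\theta>1$, the first two terms of $e_K$ produce geometric sums dominated by $K\approx\varepsilon^{-1/2}$. The third contributes at most $\varepsilon^{1-\theta}T\sum_KK^{-2\theta}$. This proves (20) and the theorem. ∎

### B. Exclusion of collapse

Collapse is impossible for any bounded grating, by Tsutsumi's argument [19]. Equation (1) is locally well posed in the algebras $H^1$ and $H^2$. Conservation of power and (9) give

$$\|U\|_{L^4(I;L^\infty)}\le C\sqrt P\left(1+|I|^{3/4}\|U\|_{L^4(I;L^\infty)}\right).$$

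The left side is therefore bounded on intervals whose length depends only on $P$. It follows that $\int_0^z\|U\|_{L^\infty}dz'\le C_P(1+z)$.

For $s=1,2$ we have $\|\mathcal N\|_{H^s}\le C\|U\|_{L^\infty}\|U\|_{H^s}$. Gronwall's inequality then yields

$$\|U(z)\|_{H^s}\le e^{C_P(1+z)}\|U(0)\|_{H^s}. \tag{33}$$

All such solutions are thus global, with bounds independent of $\varepsilon$.

### C. Optimality of the stability length

**Theorem 3.** *Assume (4) and (6), and let $Q\in\mathcal G_p$ with $p>p_c$. There is a constant $C$ with the following property. Let $0<\delta\le\delta_0$, $M\ge2$ and $\varepsilon\le\varepsilon_0(\delta,M)$. Then there is an input with*

$$\|U(0)-Q\|_{H^1}\le\delta,\qquad|P(U(0))-p|\le\delta^2,\qquad\Lambda(U(0))\le\delta^2,$$

*whose solution satisfies*

$$\Lambda(U(z_*))>M\delta^2\quad\text{at some }z_*\le C(\ln M)^2\,\delta^{-2}\varepsilon^{-1/2}. \tag{34}$$

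The case $M=2$ shows that only the constant in (18) can be improved. Large $M$ shows that an arbitrarily small perturbation can reach an arbitrarily large $H^1$ norm within a distance $O(\varepsilon^{-1/2})$, once $\varepsilon$ is small enough.

The mechanism is the classical three-wave parametric gain [20]. A broad, weak third harmonic decays into two tilted waves, which are phase matched by the unused grating harmonic (6).

*Proof.* We first construct the radiation $\tilde U$ alone. Define $k>0$ by

$$(D_1+D_2)k^2=\Omega/\varepsilon+\beta_3-\beta_2.$$

Then $k$ is comparable to $\varepsilon^{-1/2}$. With $\tau=z/k$ and $X=x/k^2$, substitute

$$\tilde u_1=k^{-2}A_1e^{ikx-iD_1k^2z},\qquad\tilde u_2=k^{-2}A_2e^{-ikx-i(D_2k^2+\beta_2)z},\qquad\tilde u_3=k^{-1}A_3e^{-i\beta_3z}.$$

Put $\gamma(t)=b(t)e^{i\Omega t}$. Equation (1) becomes exactly

$$\begin{aligned}
i(\partial_\tau+2D_1\partial_X)A_1+D_1k^{-3}\partial_X^2A_1+\gamma(k\tau/\varepsilon)\bar A_2A_3&=k^{-1}R_1,\\
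i(\partial_\tau-2D_2\partial_X)A_2+D_2k^{-3}\partial_X^2A_2+\gamma(k\tau/\varepsilon)\bar A_1A_3&=k^{-1}R_2,\\
i\partial_\tau A_3+D_3k^{-3}\partial_X^2A_3&=k^{-2}R_3.
\end{aligned} \tag{35}$$

Each $R_j$ is a quadratic monomial in $A,\bar A$, multiplied by a bounded function of $\tau$ and a plane wave in $X$.

The limiting system is

$$(\partial_\tau+2D_1\partial_X)A_1^\infty=i\gamma_0A_3^\infty\bar A_2^\infty,\qquad(\partial_\tau-2D_2\partial_X)A_2^\infty=i\gamma_0A_3^\infty\bar A_1^\infty,\qquad\partial_\tau A_3^\infty=0. \tag{36}$$

Give (35) and (36) the same smooth, compactly supported data, independent of $k$. The solution $A^\infty$ is smooth and compactly supported on bounded $\tau$ intervals. We claim that $A\to A^\infty$ uniformly on such intervals, in the norm $\|\hat A\|_{L^1}+\|\hat A\|_{L^2}$.

This is an algebra norm, and it is preserved by plane-wave factors and by the linear propagators in (35). In Duhamel's formula for $A-A^\infty$, the terms $k^{-3}\partial_X^2A^\infty$ and the right sides of (35) are $O(1/k)$ while $A$ stays bounded. The terms containing $(\gamma-\gamma_0)\bar A_j^\infty A_3^\infty$ tend to zero after an integration by parts in $\tau$. Indeed, by (6), the primitive of $\gamma(k\tau/\varepsilon)-\gamma_0$ tends to zero locally uniformly, and the factor multiplying it has a bounded derivative. The remaining terms are locally Lipschitz in $A-A^\infty$. Gronwall's inequality and continuity prove the claim.

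Now let $\psi=s\ell^{-1/2}\varphi(X/\ell)$, with $s,\ell>0$. Choose

$$A_1(0)=A_2(0)=\psi,\qquad i\gamma_0A_3(0)=|\gamma_0|\psi.$$

For large $k$ we have $\|\tilde U(0)\|_{H^1}\le Cs$, with $C$ independent of $\ell$.

Put $v=2\max(D_1,D_2)$. In the region $|X|\le\ell-v\tau$, finite speed of propagation gives

$$A_1^\infty=A_2^\infty=s\ell^{-1/2}\exp\left(|\gamma_0|s\ell^{-1/2}\tau\right).$$

Given $\Gamma>1$, take

$$\ell=\left(\frac{2v\ln\Gamma}{|\gamma_0|s}\right)^2,\qquad\tau_*=\frac{\ell}{2v},\qquad z_*=k\tau_*=\frac{2vk(\ln\Gamma)^2}{|\gamma_0|^2s^2}. \tag{37}$$

Then $\|A_1^\infty(\tau_*)\|\ge\Gamma s$.

With the unitary Fourier transform in $X$, we have $\|\partial_x\tilde u_1\|=\|(1+k^{-3}\Xi)\hat A_1(\Xi)\|$. Restricting to $|\Xi|\le k^3/2$ gives, for large $k$,

$$\|\partial_x\tilde u_1(z_*)\|^2\ge\Gamma^2s^2/5.$$

Also $P(\tilde U)\le Cs^2$, and $\|\tilde U\|_{L^\infty}\le1$ on $[0,z_*]$ for large $k$. Hence

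$$|H(\tilde U(0))|\le Cs^2,\qquad H(\tilde U(z_*))\ge(D_1\Gamma^2/5-C)s^2. \tag{38}$$

Finally we add the soliton, keeping $\varepsilon$ fixed. Let $U^Q$ solve Eq. (1) with input $Q$, and let $U$ solve it with input $Q+\tilde U(0,\cdot-R)$. The orbits of $U^Q$ and $\tilde U$ over $[0,z_*]$ are compact in $H^1$. So the cross term $B(U^Q,\tilde U(\cdot-R))$ tends to zero in $H^1$, uniformly on this interval, as $R\to\infty$. By Gronwall's inequality, so does $U-U^Q-\tilde U(\cdot-R)$.

The power and energy of $U$ are therefore the sums of those of the two parts, up to $o(1)$. We have $H(U^Q(z_*))\ge E(p)=H(Q)$, and $E$ is locally Lipschitz. For large $R$, (38) thus gives

$$\Lambda(U(0))\le Cs^2,\qquad\Lambda(U(z_*))\ge(D_1\Gamma^2/5-C)s^2.$$

Choose $s=c\delta$ with $c$ small, and then $\Gamma=C\sqrt M$ with $C$ large. Equation (37) yields (34). ∎

The averaged equations of Ref. [7] cannot show this growth. They conserve $P$ and an energy $H+H_4$, where $H_4$ is quartic and contains no derivatives. Its coefficients are $O(\varepsilon)$ whenever the series defining them converge. Near $\mathcal G_p$, a continuity argument then gives $\Lambda(U(z))\le\Lambda(U(0))+C\varepsilon$ for all $z$. By Theorem 3, this prediction fails in the actual grating at distances of order $\varepsilon^{-1/2}$. That is well before the distance $1/\varepsilon$ on which the Kerr terms act.

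## V. CONCLUSION

We have proved that three-color solitons are stable in the unaveraged quasiperiodic grating over a distance of order $\delta^{-2}\varepsilon^{-1/2}$. We have also shown that this is, up to a constant, the worst-case distance over which an excess energy $\delta^2$ doubles. In physical units it equals $\delta^{-2}l_d^{3/2}L_T^{-1/2}$, where $l_d$ is the diffraction length and $L_T$ the mean block length.

The result holds for all diffraction coefficients and residual mismatches, and for all powers above $p_c$. It applies to two-block gratings with almost every rotation number $\omega$, and to the Fibonacci grating. For these gratings, an exactly launched soliton persists over the longer distance $\varepsilon^{-\gamma}$ for every $\gamma<3/4$.

Three questions remain open. Stability refers to the set $\mathcal G_p$, and we have not shown that this set is a single orbit. The instability of Sec. IV C amplifies radiation in the energy norm, and it does not by itself show that the soliton core loses power. Finally, we do not claim that the exponent $3/4$ for an exact launch is optimal.
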